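\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{statetheorem}{Theorem}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\av}[1]{\left\langle#1\right\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Zeros of sums of many characteristic polynomials]
{Zeros of sums of many characteristic polynomials of unitary matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X_1,\dots,X_J$ be independent Haar distributed matrices in $SU(N)$, and
form a real linear combination of their characteristic polynomials. For fixed
$J$, almost all of its zeros are known to lie on the unit circle as
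$N\to\infty$, in analogy with a theorem of Bombieri and Hejhal on
$L$-functions. For Gaussian polynomials with the same symmetry the proportion
is only $1/\sqrt3$. In this article we determine the transition between the
two. For coefficients of comparable size whose sum is not too large, and
$J=N^{s^2+o(1)}$, the proportion converges in probability to a limit $P(s)$.
For $0<s<1$ we express $P(s)$ through $2s$-th moments of the derivative of a
single characteristic polynomial, and hence through a Painlev\'e
transcendent. We deduce that almost all zeros are on the circle exactly when
$J=N^{o(1)}$. Finally we show that $P(s)=1/\sqrt3$ for $s\ge1$, with a jump in
the derivative at $s=1$, which we evaluate.
\end{abstract}

\maketitle

\section{Introduction}

Characteristic polynomials of random unitary matrices have long served as a
model for $L$-functions. The model also applies to sums of $L$-functions, such
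as Epstein zeta functions, which keep the functional equation but lose the
Euler product. For $X\in U(N)$ we write
\begin{equation}
\Lambda_X(z)=\det(I-zX^\dagger),\qquad
Z_X(y)=e^{-i(y+\omega)}\Lambda_X(e^{2iy/N}),
\end{equation}
where $e^{2i\omega}=\det(-X^\dagger)$. The function $Z_X$ is real for real $y$.
On $SU(N)$ we use the same $\omega$ for all matrices. Our subject is the number
$\cN$ of zeros on the unit circle of
\begin{equation}\label{eq:sum}
b_1\Lambda_{X_1}+\dots+b_J\Lambda_{X_J},
\end{equation}
where the $b_j$ are real and the $X_j$ are independent and Haar distributed in
$SU(N)$.

Barhoumi, Hughes, Najnudel and Nikeghbali \cite{BHNN} proved that $\cN/N\to1$
in probability when $J$ and the nonzero $b_j$ are fixed. They contrast this
with the proportion $1/\sqrt3$ found in \cite{BBL} for Gaussian self-inversive
polynomials, which a very long sum ought to resemble. This leaves open how many
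terms their theorem can tolerate, and what the proportion is once it fails. We
answer both questions.

Our determinant formula follows the work of Alvarez, Conrey, Rubinstein and Snaith
\cite{ACRS}. They move the logarithmic derivative of $\Lambda_X$ into an
exponent, so that the variables separate and Andr\'eief's identity gives the
moments of $\Lambda_X'$ in terms of a determinant, exactly for finite $N$. They
also relate averages of the derivative to zeros by Jensen's formula; Lemma
\ref{lem:jensen} is in a similar spirit. We apply
their first step to the moments
\begin{equation}\label{eq:M}
M_{N,s}(x)=\frac{\int_{U(N)}|Z_X'(0)-xZ_X(0)|^{2s}\,dX}
{\int_{U(N)}|Z_X(0)|^{2s}\,dX},\qquad M_s(x)=\lim_{N\to\infty}M_{N,s}(x).
\end{equation}
The polynomial $f(N,k)$ of \cite{ACRS} is $(N/2)^{2k}M_{N,k}(i)$. Here we need
real $x$ and $0<s\le1$, and Section \ref{sec:det} gives the determinant formula
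in that range. We put $P(0)=1$, $P(s)=1/\sqrt3$ for $s>1$, and
\begin{equation}\label{eq:P}
P(s)=\frac1{\pi s}\int_0^\infty\log\frac{M_s(x)}{x^{2s}}\,dx
\qquad(0<s\le1).
\end{equation}

We allow $J$ and the $b_j$ to depend on $N$, and assume that for some fixed
$C,\epsilon>0$
\begin{equation}\label{eq:hyp}
C^{-1}\le|b_j|\le C,\qquad |b_1+\dots+b_J|\le CJ^{1/2}N^{1/2-\epsilon}.
\end{equation}

\begin{statetheorem}[Theorem \ref{thm:main} below]
Assume \eqref{eq:hyp}, and suppose that $\log J/\log N\to\kappa\in[0,\infty]$.
Then $\cN/N\to P(\sqrt\kappa)$ in probability.
\end{statetheorem}

Note that the second condition in \eqref{eq:hyp} follows from the first when
$\kappa<1$. For larger $J$ some such condition is needed. Indeed, if
$|\sum b_j|/\sqrt{JN}\to\infty$, then the first and last coefficients of
\eqref{eq:sum} dominate and force almost all zeros onto the circle.

In Section \ref{sec:P} we return to the determinant to study the function $P$.

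\begin{statetheorem}[Theorem \ref{thm:P} below]
The function $P$ is continuous, and $P(s)<1$ for every $s>0$. Its left
derivative at $s=1$ is
\[
1-\frac7{3\sqrt3}+\sqrt3\sum_{n=3}^\infty\frac{2^{n+1}(n-3)!}{n!\,(n+1)!}
\Big(1+\frac1{\sqrt3}\Big)^{2-n}=-0.2166\ldots.
\]
\end{statetheorem}

Thus, under \eqref{eq:hyp}, almost all zeros lie on the circle if and only if
$J=N^{o(1)}$. Every proportion between $1/\sqrt3$ and $1$ occurs, and there is
a phase transition at $J=N^{1+o(1)}$. We expect that $P$ decreases on $[0,1]$,
but we have not proved this. The usual identification of $N$ with $\log T$
suggests the same proportions for sums of $(\log T)^\kappa$ Dirichlet
$L$-functions at height $T$. We prove nothing about $L$-functions here.

The problem has its roots in a conjecture of Montgomery, that a fixed
combination of primitive $L$-functions with a common functional equation has
almost all its zeros on the critical line. Bombieri and Hejhal \cite{BH} proved
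this under the generalized Riemann hypothesis and a spacing hypothesis. They
showed that on most short intervals one term, the carrier wave, dominates the
others; see \cite{Fa} for a discussion. Unconditionally, Selberg obtained a
positive proportion for Dirichlet $L$-functions. This was made explicit by
Dousselin \cite{Do} and improved for two terms by Lamzouri \cite{La}. The proof
in \cite{BHNN} also uses carrier waves, as does our treatment of $\kappa=0$.
For $\kappa>0$ no single term dominates, and we know of no earlier result. The
constant $1/\sqrt3$ goes back to Dunnage \cite{Du}.

The determinant that we use was studied by Winn \cite{Wi}. For real $s$, its
limit was connected with moments of the derivative by Assiotis, Keating and
Warren \cite{AKW}, building on \cite{BO}, and with Painlev\'e equations by
Assiotis, Bedert, Gunes and Soor \cite{ABGS}. We quote their results in Section
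\ref{sec:ode}.

Several further ideas are borrowed. That long sums of log-normal terms have
stable limits is familiar from Derrida's random energy model; see \cite{BBM}.
Level crossings of stable processes were studied through characteristic
functions by Marcus \cite{Ma}. Angst and Poly \cite{AP} count the zeros of
random trigonometric polynomials by viewing them from a random point. The
product formula and change of measure in Section \ref{sec:large} come from
\cite{BHNY,BNR}, and a local limit theorem for $\log\Lambda_X(1)$ alone is in
\cite{KoN}.

\section{A determinant formula for moments of $Z'-xZ$}\label{sec:det}

In this section we express \eqref{eq:M} through a Toeplitz determinant. For
$s>0$, let $W_{N,s}$ have the law of $Z_X'(0)/Z_X(0)$ under the probability
measure proportional to $|Z_X(0)|^{2s}dX$ on $U(N)$. Replacing $X$ by
$\overline X$ shows that this law is symmetric, and
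$M_{N,s}(x)=\E|W_{N,s}-x|^{2s}$. The following is the computation of
\cite[Section 3]{ACRS}, except that we integrate over the auxiliary parameter
where they differentiate. Compare also \cite{Wi}.

\begin{theorem}\label{thm:det}
We have $\phi_{N,s}(t):=\E e^{itW_{N,s}}=D_N(s,t)/D_N(s,0)$, where
\[
D_N(s,t)=\det_{N\times N}\left[\frac1{2\pi}\int_0^{2\pi}|1-e^{i\theta}|^{2s}
\exp\Big(-\frac{it}N\cot\frac\theta2+i(j-l)\theta\Big)d\theta\right].
\]
For $0<s<1$, with $c_s=\frac2\pi\Gamma(1+2s)\sin\pi s$,
\begin{equation}\label{eq:Mdet}
M_{N,s}(x)=c_s\int_0^\infty\big(1-\phi_{N,s}(t)\cos xt\big)\frac{dt}{t^{1+2s}}.
\end{equation}
For $s=1$ and $t\ge0$ we have $D_N(1,t)=e^{-t}L_N^{(1)}(-2t/N)$, where
$L_N^{(1)}$ is a Laguerre polynomial.
\end{theorem}

\begin{proof}
If $X$ has eigenvalues $e^{i\theta_n}$, then
$Z_X'(0)/Z_X(0)=-N^{-1}\sum\cot(\theta_n/2)$. Hence
$|Z_X(0)|^{2s}\exp(itZ_X'(0)/Z_X(0))$ is a product over the eigenvalues, and by
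Weyl's formula and Andr\'eief's identity its average is $D_N(s,t)$. Equation
\eqref{eq:Mdet} follows from
\begin{equation}\label{eq:abs}
|w|^{2s}=c_s\int_0^\infty(1-\cos tw)\,t^{-1-2s}dt.
\end{equation}
For $s=1$ the symbol is $-e^{-t/N}z^{-1}g(z)$, where $z=e^{i\theta}$ and
$g(z)=(1-z)^2\exp\big(-\frac{2t}N\frac z{1-z}\big)$ is bounded and analytic in
the disc. The matrix is therefore Hessenberg, and its determinant is $e^{-t}$
times the coefficient of $z^N$ in $1/g(z)=\sum_nL_n^{(1)}(-2t/N)z^n$.
\end{proof}

\subsection{The limit and its differential equation}\label{sec:ode}

We use the following known results. By \cite{BO,AKW}, $W_{N,s}$ converges in
law to a variable $W_s$, and its absolute moments of order $0\le p<1+2s$
converge to those of $W_s$, which are finite. Moreover
\begin{equation}\label{eq:var}
\E W_s^2=\frac1{4s^2-1}\qquad(s>1/2).
\end{equation}
So $M_s(x)=\E|W_s-x|^{2s}$, and \eqref{eq:Mdet} holds for $N=\infty$, with
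$\phi_{\infty,s}$ the characteristic function of $W_s$.

By \cite{ABGS}, for $1\le N\le\infty$ the function
$\tau(t)=t\frac d{dt}\log\phi_{N,s}(t/2)$ satisfies, for $t>0$,
\begin{equation}\label{eq:ode}
(t\tau'')^2=-4t\tau'^3+4(s^2+\tau)\tau'^2
+\Big(1+\frac{2s}N\Big)(t\tau'-\tau)+\frac{(t\tau'-\tau)^2}{N^2}.
\end{equation}
This is a form of Painlev\'e V for finite $N$, and of Painlev\'e III$'$ for
$N=\infty$. Finally, Theorem \ref{thm:det} gives
\begin{equation}\label{eq:phi1}
\phi_{\infty,1}(t)=e^{-t}\sum_{n\ge0}\frac{(2t)^n}{n!\,(n+1)!}\qquad(t\ge0).
\end{equation}

\section{Counting zeros from moments of the derivative}\label{sec:count}

Here we show how the integral \eqref{eq:P} arises. Let $\cT_N$ be the space of
real-valued functions $f(y)=\sum_{n=0}^Na_ne^{i(2n/N-1)y}$. It contains $Z_X$.
We write $\av{\cdot}$ for the mean over $0\le y\le2\pi N$. For $f\ne0$ we let
$\cN(f)\le N$ be the number of zeros in $[0,\pi N)$, counted with multiplicity.

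\begin{theorem}\label{thm:count}
Let $0<s\le1$, and let $f_N$ be random nonzero elements of $\cT_N$. Suppose
that $\sup_N\E\av{|f_N|^s}<\infty$, and that for all real $\xi,\eta$
\begin{equation}\label{eq:stable}
\av{e^{i(\xi f_N+\eta f_N')}}\longrightarrow
\exp\big(-\E|\xi+\eta W_s|^{2s}\big)\quad\text{in probability}.
\end{equation}
Then $\cN(f_N)/N\to P(s)$ in probability.
\end{theorem}

We shall use Arestov's inequality \cite{Ar,GL}. For $f\in\cT_N$, real
$\xi,\eta$ and $p\ge0$, it states that
\begin{equation}\label{eq:arestov}
\|\xi f+\eta f'\|_p\le(\xi^2+\eta^2)^{1/2}\|f\|_p,
\end{equation}
where $\|f\|_p=\av{|f|^p}^{1/p}$ and $\|f\|_0=\exp\av{\log|f|}$. Ahead of the
proof we establish a formula of Jensen type for real zeros.

\begin{lemma}\label{lem:jensen}
For nonzero $f\in\cT_N$ and $x>0$, put $G_f(x)=\av{\log|1-(f'/xf)^2|}$. Then
\[
G_f(x)\le\log(1+x^{-2}),\qquad\av{|f'/f|^{1/2}}\le\sqrt2,\qquad
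\frac{\cN(f)}N=\frac1\pi\int_0^\infty G_f(x)\,dx.
\]
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:arestov} with $p=0$, applied to
$f'\pm xf$.

Next write $|f(y)|=|h(z)|$, where $z=e^{2iy/N}$ and $h$ is a polynomial of
degree at most $N$ with no zeros in the open disc. The function
$g=1-\frac2Nzh'/h$ has $\Re g\ge0$ in the disc, $g(0)=1$, and $\Im g=f'/f$ on
the circle. Since $|g|^{1/2}\le\sqrt2\,\Re g^{1/2}$, the mean value property
and Fatou's lemma give the second claim.

For real $w$ and $Y>0$, Poisson's formula gives
\[
\frac1\pi\int_0^\infty\frac{Y^2}{x^2+Y^2}\log\Big|1-\frac{w^2}{x^2}\Big|\,dx
=\frac Y2\log\Big(1+\frac{w^2}{Y^2}\Big).
\]
We put $w=f'(y)/f(y)$, average over $y$, and let $Y\to\infty$. Away from the
zeros of $f$ the right side tends to $0$ uniformly. Near a zero $y_0$ of
multiplicity $k$ we have $w\sim k/(y-y_0)$, and the integral over $y$ of the
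right side tends to $\pi k$. So its mean tends to $\cN(f)/N$. On the left we
apply monotone convergence to $\log(1+x^{-2})-G_f(x)\ge0$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:count}}]
We have $|1+v|^{2s}+|1-v|^{2s}-2\ll|v|^{1+s}$. Therefore
$M_s(x)/x^{2s}=1+O(x^{-1-s})$, and \eqref{eq:P} converges absolutely. Let
$(U,U')$ be the stable vector with the characteristic function in
\eqref{eq:stable}. Then $U'\pm xU$ has the law of $M_s(x)^{1/(2s)}U$.

We begin with the upper bound. Every subsequence has a further subsequence
along which, almost surely, the distribution of $(f_N,f_N')$ under $\av\cdot$
converges to that of $(U,U')$. The function $\log|1-w^2/x^2|$ is upper
semicontinuous in $w$. By the second claim of Lemma \ref{lem:jensen}, its
positive part at $w=f_N'/f_N$ is uniformly integrable. Hence
\[
\limsup G_{f_N}(x)\le\E\log\Big|1-\Big(\frac{U'}{xU}\Big)^2\Big|
=\frac1s\log\frac{M_s(x)}{x^{2s}}.
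\]
The other two claims and Fatou's lemma give $\limsup\cN(f_N)/N\le P(s)$. So
$(\cN(f_N)/N-P(s))_+\to0$ in mean, and it remains to prove that
$\liminf\E\cN(f_N)/N\ge P(s)$.

Let $g_N(y)=f_N(y_0+y)$, where $y_0$ is independent and uniform on
$[0,2\pi N]$. Integral means of a polynomial increase with the radius, so
$\av{|f_N(\cdot+iv)|^s}\le e^{s|v|}\av{|f_N|^s}$. By subharmonicity,
$\E\sup_K|g_N|^s$ is bounded for each compact $K\subset\mathbb C$. The $g_N$
are therefore tight as entire functions. Let $g$ be a subsequential limit,
realized as an almost sure limit. It is stationary, and $(g(0),g'(0))$ has the
law of $(U,U')$. Since $U$ has a bounded density, Bulinskaya's lemma \cite{CL}
shows that $g$ almost surely has no multiple real zeros.

Let $n$ and $n'$ count the zeros of $g$ and $g'$ in $(0,1)$. Sign changes
persist under approximation, so $\liminf\E\cN(f_N)/(\pi N)\ge\E n$ along the
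subsequence. Unless it vanishes identically, $f_N'$ has at most $N$ complex
zeros in each half-open vertical strip of width $\pi N$. So Hurwitz's theorem
and Fatou's lemma give $\E n'\le1/\pi$.

Let $\delta_\varepsilon$ be the centred normal density of variance
$\varepsilon^2$. The integral $\int_0^1\delta_\varepsilon(g)|g'|\,dy$ is at most
$n'+1$ and tends to $n$ as $\varepsilon\to0$. Thus
$\E n=\lim\E[\delta_\varepsilon(U)|U'|]$. By \eqref{eq:abs} with exponent $1$
and Fourier inversion,
\[
\E[\delta_\varepsilon(U)|U'|]=\frac1{\pi^2}\int_0^\infty\!\!\int_\R
e^{-\varepsilon^2\xi^2/2}\Big(e^{-|\xi|^{2s}}-e^{-\eta^{2s}M_s(\xi/\eta)}\Big)
d\xi\,\frac{d\eta}{\eta^2}.
\]
Substitute $\xi=x\eta$. For fixed $x$ the bracket has constant sign, and its
integral against $d\eta/\eta$ is $\frac1{2s}\log(M_s(x)/|x|^{2s})$ by
Frullani's formula. Dominated convergence now gives $\E n=P(s)/\pi$.
\end{proof}

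\section{The derivative where the polynomial is large}\label{sec:large}

To verify \eqref{eq:stable} we need the joint law of $Z_X$ and $Z_X'$ at
points where $|Z_X|$ is about $N^s$. From now on $\|\cdot\|_q$ denotes the
$L^q$ norm of a random variable.

We use the following model of Killip and Nenciu \cite{KN}, in the form given in
\cite{KS}. Let $\alpha_1,\dots,\alpha_{N-1}$ be independent, $\alpha_k$ having
density $\frac k\pi(1-|\alpha|^2)^{k-1}$ on the unit disc. Put
\[
R_0=1,\qquad R_k(z)=R_{k-1}(z)-\alpha_kz^k\overline{R_{k-1}(1/\bar z)},\qquad
R=R_{N-1}.
\]
Then $R(0)=1$ and $R$ has no zeros in the closed disc. If $\omega$ is
independent and uniform, $R(z)+e^{2i\omega}z^N\overline{R(1/\bar z)}$ has the
law of $\Lambda_X$ on $U(N)$. The law of $R$ is invariant under rotations of
$z$. Multiplying $X$ by a scalar, we see that the appropriate fixed $\omega$
gives the law of $\Lambda_X$ on $SU(N)$.

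With $z=e^{2iy/N}$, define real functions $u,\chi,A,B$ of $y$ by
\[
e^{u+i\chi}=e^{-i(y+\omega)}R(z),\qquad V=B+iA=1-\frac{2zR'(z)}{NR(z)}.
\]
Then $B>0$, and
\begin{equation}\label{eq:polar}
u'=A,\quad\chi'=-B,\quad Z=2e^u\cos\chi,\quad Z'=2e^u\Im(Ve^{i\chi}).
\end{equation}
The process $(u,V)$ is stationary and does not involve $\omega$. In law,
translating $y$ has the same effect as translating $\omega$. So we work at
$y=0$, and all our estimates will be uniform in $\omega$.

The variables $\gamma_k=\alpha_k\overline{R_{k-1}(1)}/R_{k-1}(1)$ have the same
joint law as the $\alpha_k$, and $R(1)=\prod(1-\gamma_k)$. By the binomial
series and Gauss's summation formula,
\begin{equation}\label{eq:mk}
m_k(s):=\E|1-\gamma_k|^{2s}=\frac{\Gamma(k+1)\Gamma(k+1+2s)}{\Gamma(k+1+s)^2},
\qquad(\log m_k)''=\frac2k+O(k^{-2}).
\end{equation}
The estimate is locally uniform in $\Re s>-1$. For $-\frac18\le s\le\frac54$,
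let $\PP_s$ be the probability measure proportional to $e^{2su}\,d\PP$. The
$\gamma_k$ remain independent under it. From \eqref{eq:mk},
\begin{equation}\label{eq:mgf}
\E e^{2su}\asymp N^{s^2},\qquad\E_su=s\log N+O(1).
\end{equation}

Our first lemma shows that $V$ hardly depends on the early $\gamma_k$.

\begin{lemma}\label{lem:V}
For $0\le m<N$ there is a function $V^{(m)}$ of $(\gamma_k)_{k>m}$ such that,
under $\PP_s$ and with $q=\frac32+2s$,
\[
\|V\|_q\ll1,\qquad\|V-V^{(m)}\|_q\ll(m/N)^{1/2},
\]
uniformly for $-\frac18\le s\le\frac54$.
\end{lemma}

\begin{proof}
Put $\zeta_k=\gamma_k/(1-\gamma_k)$ and $v_k=k-2R_{k-1}'(1)/R_{k-1}(1)$.
Differentiating the recursion gives $v_1=1$,
$v_{k+1}=v_k+1+2\zeta_k\Re v_k$ and $v_N=NV$. Hence
$V=N^{-1}\sum_{j=1}^NH_{j,N}$, where
\[
H_{j,j}=1,\qquad H_{j,k+1}=H_{j,k}+2\zeta_k\Re H_{j,k}.
\]
We take $V^{(m)}=N^{-1}\sum_{j>m}H_{j,N}$. It suffices to show that
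$\|H_{j,N}\|_q\ll(N/j)^{1/2}$.

We have $\Re H_{j,k}=\prod_{j\le l<k}\varpi_l$, where
$\varpi_l=1+2\Re\zeta_l=(1-|\gamma_l|^2)/|1-\gamma_l|^2$. Applying
\eqref{eq:mk} with $l+p$ in place of $k$, we find for $0\le p<l+1+2s$ that
\[
\E_s\varpi_l^p=\frac{\Gamma(l+p)\Gamma(l+1+2s-p)}{\Gamma(l)\Gamma(l+1+2s)}.
\]
For $p=q$ this is $1+q/(2l)+O(l^{-2})$, so $\|\Re H_{j,k}\|_q\ll(k/j)^{1/2}$.

Next, $\Im H_{j,N}=2\sum_{j\le k<N}\Im\zeta_k\Re H_{j,k}$. The terms with $k<4$
are bounded in $L^q$, because $|1-\gamma|^{-3/2}$ is integrable on the disc. We
split the other terms into dyadic blocks $K\le k<2K$. The sum over a block is
$\Re H_{j,K}$ times the independent variable $2\sum_k\Im\zeta_k\Re H_{K,k}$.
This last sum is a martingale, since $\Im\zeta_k$ is symmetric. For $k\ge4$ we
have $\|\zeta_k\|_4\ll k^{-1/2}$ and $\E_s\varpi_k^4=1+O(1/k)$. So by
Burkholder's inequality the martingale has $L^4$ norm $O(1)$. As $q\le4$, each
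block has $L^q$ norm $O((K/j)^{1/2})$, and we sum over the blocks.
\end{proof}

By \eqref{eq:mk}, the laws of $(\gamma_k)_{k>\delta N}$ under $\PP_s$ and
$\PP_{s'}$ have Hellinger affinity $\exp(-O((s-s')^2\log(2/\delta)))$. With
Lemma \ref{lem:V}, this shows that the laws of $V$ under $\PP_s$ are tight, and
continuous in $s$ uniformly in $N$. Every sequence of values of $N$ therefore
has a subsequence along which they converge, uniformly in $s$, to laws $\nu_s$
depending continuously on $s$. It suffices to prove our theorems along such a
subsequence, and we fix one.

Let $V$ have law $\nu_s$, $s>0$, and let $\chi$ be independent and uniform. By
\eqref{eq:polar} with $\omega$ uniform, $W_s$ has the law of $A+B\tan\chi$
under the weight $|\cos\chi|^{2s}$. In particular the law of $W_s$ is
continuous in $s$, the moment $\E|W_s|^{5/2}$ is bounded for $s$ near $1$, and
\begin{equation}\label{eq:ident}
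\E\big|\xi\cos\chi+\eta\Im(Ve^{i\chi})\big|^{2s}
=\E|\cos\chi|^{2s}\;\E|\xi+\eta W_s|^{2s}.
\end{equation}

We can now state the result of this section. Put $\sigma^2=\frac12\log N$.
Given a level $a=a(N)$, write $s_N=a/\log N$ and
\begin{equation}\label{eq:Pi}
\Pi(a)=\frac{e^{-2s_Na}\,\E e^{2s_Nu}}{\sqrt{2\pi}\,\sigma}
\asymp\sigma^{-1}N^{-s_N^2}.
\end{equation}

\begin{theorem}\label{thm:large}
Suppose that $s_N\to s\in[0,1]$. Then the following hold under $\PP$.
\begin{enumerate}
\item[(i)] When $x$ is restricted to a bounded interval, the law of
$(x,V,\chi)$, where $x=u-a$, divided by $\Pi(a)$, converges weakly to
$e^{-2sx}dx\otimes\nu_s\otimes d\chi/2\pi$.
\item[(ii)] For all integers $n$,
$\E[(1+|V|)^{3/2+2s_N};\,n\le u-a<n+1]\ll\Pi(a)e^{-2s_Nn}$.
\item[(iii)] If $|h(x)|\le e^{2s_Nx}$, then $\E[h(u-a)e^{i\chi}]$ and
$\E[h(u-a)Ve^{i\chi}]$ are $o(\Pi(a))$.
\end{enumerate}
\end{theorem}

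The proof rests on a local limit theorem. Let $m=\lfloor N/(\log N)^4\rfloor$,
and let $\varphi_\sigma$ be the centred normal density of variance $\sigma^2$.

\begin{lemma}\label{lem:llt}
Regard $S=\sum_{k\le m}\log(1-\gamma_k)$ as a point $(x,\chi)$ of
$\R\times(\R/2\pi\mathbb Z)$, and let $\mu=\E_s\Re S$. Its density under
$\PP_s$ differs from $\varphi_\sigma(x-\mu)/2\pi$ by $O(\sigma^{-3}\log\sigma)$
pointwise and by $O(\sigma^{-3/2})$ in $L^1$, uniformly in $s$.
\end{lemma}

\begin{proof}
The Fourier transform of $S$ at $(\xi,n)\in\R\times\mathbb Z$ is the product of
those of the summands. The density of $\sqrt k\log(1-\gamma_k)$ is bounded
below on the disc of radius $1/4$ about $0$, uniformly in $k$. So for
$\xi^2+n^2\ge1$ the $k$-th factor has modulus at most $1-c/k$, with $c>0$. The
first two summands have bounded densities, so the product of the first two
factors is integrable, by Plancherel's theorem. This region therefore
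contributes $O(m^{-c})$ to the inversion formula.

For $n=0$ and $|\xi|\le1$, \eqref{eq:mk} shows that the transform is
\[
\prod_{k\le m}\frac{m_k(s+i\xi/2)}{m_k(s)}
=\exp\big(i\mu\xi-\tfrac12\sigma^2\xi^2+O(\xi^2\log\sigma)\big).
\]
Fourier inversion gives the pointwise bound. We integrate it over
$|x-\mu|\le\sigma^{5/4}$. The normal mass outside this range is negligible and
both densities have total mass $1$, so the $L^1$ bound follows.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:large}}]
For any integrable $Y$ we have
\[
\E Y=\sqrt{2\pi}\,\sigma\,\Pi(a)\,\E_{s_N}\big[e^{-2s_N(u-a)}Y\big].
\]
By Lemma \ref{lem:V}, $\|V-V^{(m)}\|_q\ll\sigma^{-4}$ under $\PP_{s_N}$. In (i)
it suffices to consider bounded Lipschitz test functions. So in all three
claims we may replace $V$ by $V^{(m)}$.

Now condition on $(\gamma_k)_{k>m}$, which fixes $V^{(m)}$. Up to the errors in
Lemma \ref{lem:llt}, the conditional density of $(u-a,\chi)$ under $\PP_{s_N}$
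is $\varphi_\sigma(x-v)/2\pi$, where $v$ is the conditional mean of $u-a$. The
density is thus $O(1/\sigma)$, which gives (ii). By \eqref{eq:mk} and
\eqref{eq:mgf}, $v$ has mean $O(1)$ and variance $O(\log\sigma)$. Hence
$\sqrt{2\pi}\sigma\varphi_\sigma(x-v)\to1$ boundedly in probability, which
gives (i). Finally, the normal term does not depend on $\chi$ and contributes
nothing to (iii), while the $L^1$ error contributes $O(\sigma^{-1/2}\Pi(a))$.
\end{proof}

\section{The proportion of zeros on the unit circle}\label{sec:main}

We are now ready for our main result.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:hyp}, and suppose that $\log J/\log N\to\kappa\in[0,\infty]$.
Then $\cN/N\to P(\sqrt\kappa)$ in probability.
\end{theorem}

The proof occupies the rest of the section. Put $F=\sum b_jZ_{X_j}\in\cT_N$.
For $N\ge2$ this is almost surely nonzero, and $\cN=\cN(F)$. A subscript $j$ on
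$u,\chi,V,A,B$ refers to the matrix $X_j$.

\subsection{The case $\kappa=0$}

We may assume that $J\ge2$, and that $J$ is constant or tends to infinity. Fix
$L>0$ and $0<h<\lim J$, and choose $a$ with $J\,\PP(u>a)=h$. By \eqref{eq:mgf}
and Markov's inequality, $a=o(\log N)$. Theorem \ref{thm:large}(i) with $s=0$
shows that $\PP(u>a)/\Pi(a)\to\infty$, so $J\Pi(a)\to0$. Since $u'=A$, part
(ii) gives
\[
\E\sup_{|y|\le L}\sum_je^{-|u_j(y)-a|}
\le J\,\E\big[e^{-|u-a|}(1+2L|A|)\big]\longrightarrow0.
\]
So with probability tending to $1$, every $u_j$ stays far from the level $a$ on
$[-L,L]$, and the $e^{u_j}$ lying below $e^a$ have sum $o(e^a)$.

The values of the function $x\mapsto J\,\PP(u>x)$ at the points $u_j(0)$ are
independent and uniform on $[0,J]$. Hence, with probability as close to $1$ as
we please, one of a fixed finite set of values of $h$ separates the smallest
two. If $*$ is the index maximizing $u_j(0)$, it follows that
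\begin{equation}\label{eq:carrier}
\sup_{|y|\le L}\sum_{j\ne*}e^{u_j(y)-u_*(y)}\longrightarrow0
\quad\text{in probability}.
\end{equation}
In particular, with probability tending to $1$ the index $*$ is determined by
the integer parts of the $u_j(0)$, and $u_*(0)=o(\log N)$. Conditioning on
these integer parts and using (i), we see that $V_*(0)$ converges in law to
$\nu_0$. Also $\int B\,d\nu_0=1$, because $\E B=1$ and $\|V\|_{3/2}\ll1$.

Suppose that $|b_j|e^{u_j}>\sum_{l\ne j}|b_l|e^{u_l}$ throughout an interval
$I$. By \eqref{eq:polar}, $F$ alternates in sign at the points of $I$ where
$\chi_j\in\pi\mathbb Z$. It therefore has at least $\pi^{-1}\int_IB_j\,dy-2$
zeros inside $I$. Cut $[0,\pi N]$ into intervals of length between $L/2$ and
$L$. Stationarity gives
\[
\E\cN/N\ge\E[B_*(0);\mathcal G]-4\pi/L,
\]
where $\mathcal G$ is the event that the supremum in \eqref{eq:carrier} is less
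than $C^{-2}$. By Fatou's lemma, $\liminf\E\cN/N\ge1-4\pi/L$. Since $L$ is
arbitrary and $\cN\le N$, this case is proved.

\subsection{The case $0<\kappa<1$}

In this subsection and the next we put $s=\min(\sqrt\kappa,1)$. We shall find
constants $d_N>0$ such that, uniformly in $y$,
\begin{equation}\label{eq:goal}
\begin{gathered}
\E e^{i(\xi F(y)+\eta F'(y))/d_N}\longrightarrow
\exp\big(-\E|\xi+\eta W_s|^{2s}\big),\\
\E|F(y)/d_N|^s\ll1,\qquad d_N^{2s}\ge JN^{s^2-o(1)}.
\end{gathered}
\end{equation}
Write $Y=\xi\cos\chi+\eta\Im(Ve^{i\chi})$, so that
\begin{equation}\label{eq:Y}
\xi Z+\eta Z'=2e^uY=2\Re\big[e^{-i\omega}Q(1)\big],\qquad
Q=(\xi-i\eta)R+\frac{2i\eta}NzR'.
\end{equation}
By rotation invariance, $\E Q(1)^k=(\xi-i\eta)^k$. In particular
$\E(\xi Z+\eta Z')\ll1$ and $\E(\xi F+\eta F')\ll|\sum b_j|$.

For $0<\kappa\le1$, \eqref{eq:Pi} allows us to choose $a>0$ with $J\Pi(a)=1$,
and then $s_N\to s$. Put $\vartheta=2e^{u-a}Y$.

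Now let $\kappa<1$. We first note that
\begin{equation}\label{eq:drift}
J\,\E[\vartheta;u<a]\to0.
\end{equation}
If $2s_N\le1$, this is Theorem \ref{thm:large}(iii) with $h(x)=e^x1_{x<0}$.
Otherwise we use $h(x)=e^x1_{x\ge0}$, together with
$J\,\E\vartheta\ll Je^{-a}=N^{s^2-s+o(1)}$.

The quantity $1-e^{i\vartheta}+i\vartheta1_{u<a}$ is $O(1)$ for $u\ge a$, and
$O(|\vartheta|^{1+s})$ for $u<a$. Since $2s<1+s<\frac32+2s$, part (ii) allows us
to pass to the limit in its expectation using part (i). The limiting law of $Y$
is symmetric, so \eqref{eq:drift} and \eqref{eq:ident} give
\[
J\,\E(1-e^{i\vartheta})\longrightarrow
\int_\R e^{-2sx}\,\E\big[1-\cos(2e^xY)\big]dx=K_s\,\E|\xi+\eta W_s|^{2s}.
\]
Here the middle expectation is for the limiting law, and $K_s>0$ is a constant.
The argument applies equally to convergent sequences of $(\xi,\eta)$, so the
convergence is locally uniform. By independence, the first claim of
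\eqref{eq:goal} holds with
\[
d_N=e^a\Big(\frac{K_s}J\sum_j|b_j|^{2s}\Big)^{1/(2s)}\asymp e^a=N^{s+o(1)}.
\]
This also gives the third claim.

For the second, we split $e^{-a}F$ according to whether $u_j\ge a$ or $u_j<a$.
By (ii) and the subadditivity of $|\cdot|^s$, the first part has $s$-th moment
$\ll\sum_{n\ge0}e^{(s-2s_N)n}\ll1$. The second part has mean $o(1)$ by
\eqref{eq:drift}, and variance $\ll\sum_{n<0}e^{(2-2s_N)n}\ll1$.

\subsection{The case $\kappa\ge1$}

Here $s=1$, and the limit in \eqref{eq:goal} is normal with variance
$2(\xi^2+\eta^2/3)$.

Suppose first that $\kappa=1$, and keep $a$ and $\vartheta$ as above. By (i),
\[
\Sigma:=J\,\E[e^{2(u-a)};u<a]\to\infty.
\]
By (ii), $J\,\E[|\vartheta|;u\ge a]$ and $J\,\E[|\vartheta|^3;u<a]$ are bounded.
We claim that
\begin{equation}\label{eq:second}
J\,\E[\vartheta^2;u<a]=\big(2(\xi^2+\eta^2/3)+o(1)\big)\Sigma.
\end{equation}
For fixed $0<\delta<1$, H\"older's inequality under $\PP_1$, Lemma \ref{lem:V}
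and \eqref{eq:mgf} give
\[
\E[e^{2u}(1+|V|)^2;u<(1-\delta)\log N]
\ll N\,\PP_1\big(u<(1-\delta)\log N\big)^{3/7}\ll N^{1-3\delta^2/7}.
\]
This is negligible compared with $e^{2a}/J=N^{1+o(1)}$. So on both sides of
\eqref{eq:second} only the ranges $a-n-1\le u<a-n$ with $n=o(\log N)$ matter.
On each of these we apply (i) and (ii) with $a-n$ in place of $a$. The
convergence is uniform in $n$, because Theorem \ref{thm:large} holds for every
sequence of levels. Together with \eqref{eq:ident}, this proves
\eqref{eq:second}.

Take $d_N^2=e^{2a}\Sigma J^{-1}\sum b_j^2\ge JN^{1-o(1)}$. The terms with
$u_j\ge a$ contribute $o(1)$ in $L^1$ to $(\xi F+\eta F')/d_N$. Since
$\E[\vartheta;u<a]\ll e^{-a}+1/J$, the variance of the remaining terms is given
by \eqref{eq:second}, and they satisfy Lyapunov's condition. The total mean is
$o(1)$ by \eqref{eq:hyp}. The central limit theorem gives \eqref{eq:goal}.

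Now suppose that $\kappa>1$, and take $d_N^2=\frac N2\sum b_j^2$. By
\eqref{eq:Y}, $\E(\xi Z+\eta Z')^2$ differs by $O(1)$ from its value on $U(N)$.
That value is $(N+1)(\xi^2+\eta^2/3+o(1))$, by Section \ref{sec:det}. For
$1<p<\min(\kappa,\frac54)$, Lemma \ref{lem:V} and \eqref{eq:mgf} give
\[
Jd_N^{-2p}\,\E|\xi Z+\eta Z'|^{2p}\ll J(JN)^{-p}N^{p^2}=(N^p/J)^{p-1}\to0.
\]
This is Lyapunov's condition. The mean is again $o(1)$ by \eqref{eq:hyp}, and
\eqref{eq:goal} follows.

\subsection{Completion of the proof}

Let $\kappa>0$ and $f_N=F/d_N$. In view of \eqref{eq:goal} and Theorem
\ref{thm:count}, it remains to show that the variance of
$\langle e^{i(\xi f_N+\eta f_N')}\rangle$ tends to $0$.

Put $\psi_j=b_j(\xi Z_{X_j}+\eta Z_{X_j}')/d_N$. By independence, the covariance
of $\prod_je^{i\psi_j}$ at two points is at most, in modulus, the sum of the
moduli of the covariances of the $e^{i\psi_j}-1$. We use
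$|e^{i\psi}-1|\le2|\psi|^s$, average over both points, and apply
\eqref{eq:arestov}. The variance is then
\[
\ll\sum_j\E\av{|\psi_j|^s}^2\ll Jd_N^{-2s}\,\E\av{|Z_X|^s}^2.
\]
Multiplying $X$ by a scalar does not change $\av{|Z_X|^s}$, so the last
expectation may be taken over $U(N)$.

For a smooth real function $g$ of mean zero, the average of
$\exp\sum_ng(\theta_n)$ over $U(N)$ increases with $N$ to
$\exp\sum_{k\ge1}k|\hat g_k|^2$ (Szeg\H o; see \cite{GS}). With $r=1-1/N$ we
have $|\Lambda_X(z)|\le2|\Lambda_X(rz)|$ for $|z|=1$. Therefore
\[
\int_{U(N)}|\Lambda_X(1)\Lambda_X(e^{i\theta})|^s\,dX
\ll N^{s^2/2}|1-r^2e^{i\theta}|^{-s^2/2}.
\]
Integrating over $\theta$ gives $\E\av{|Z_X|^s}^2\ll N^{s^2/2}$. By
\eqref{eq:goal} the variance is at most $N^{-s^2/2+o(1)}$. This completes the
proof of Theorem \ref{thm:main}. \qed

\section{Behaviour of the function $P(s)$}\label{sec:P}

In this last section we use the differential equation \eqref{eq:ode} and the
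Laguerre evaluation \eqref{eq:phi1} to show that both ends of the transition
are sharp.

\begin{theorem}\label{thm:P}
The function $P$ is continuous, and $P(s)<1$ for every $s>0$. Its left
derivative at $s=1$ is
\[
1-\frac7{3\sqrt3}+\sqrt3\sum_{n=3}^\infty\frac{2^{n+1}(n-3)!}{n!\,(n+1)!}
\Big(1+\frac1{\sqrt3}\Big)^{2-n}=-0.2166\ldots.
\]
\end{theorem}

\begin{proof}
We shall use $\frac1\pi\int_0^\infty\log(1+v/x^2)\,dx=\sqrt v$. Since
$M_1(x)=x^2+\frac13$, this gives $P(1)=1/\sqrt3$.

Let $s_i\to s$, and take $b_j=(-1)^j$. By Theorem \ref{thm:main} we can choose
increasing $N_i$ such that $|\E\cN/N-P(s_i)|<1/i$ for $N=N_i$ and
$J=\lceil N^{s_i^2}\rceil$. The same theorem, applied along the sequence $N_i$,
shows that $P(s_i)\to P(s)$. So $P$ is continuous.

Next let $0<s<1$. By \eqref{eq:arestov} we have
$M_s(x)\le(1+x^2)^s=M_{1,s}(x)$, so $P(s)\le1$. If $P(s)=1$, then
$M_s=M_{1,s}$ identically. By \eqref{eq:Mdet}, the integrable function
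$(\phi_{\infty,s}(t)-\phi_{1,s}(t))t^{-1-2s}$ then has zero cosine transform, so
$\phi_{\infty,s}=\phi_{1,s}$. The corresponding $\tau$ satisfies \eqref{eq:ode}
both for $N=1$ and for $N=\infty$. Subtracting the two equations gives
\[
(t\tau'-\tau)(t\tau'-\tau+2s)=0.
\]
Hence $\tau=ct$ or $\tau=ct+2s$. The second is impossible because
$\phi_{1,s}(0)=1$. The first makes $W_{1,s}$ Cauchy or constant, whereas its
density is proportional to $(1+w^2)^{-1-s}$. Thus $P(s)<1$.

For the derivative, put $\Psi_s(p,x)=p^{-1}\log\E|1-W_s/x|^{2p}$. By
\eqref{eq:var}, for $\frac12<s<1$,
\[
P(s)=(4s^2-1)^{-1/2}+\frac1\pi\int_0^\infty
\big(\Psi_s(s,x)-\Psi_s(1,x)\big)dx.
\]
Recall that near $s=1$ the law of $W_s$ is continuous in $s$, with $\E W_s=0$
and $\E|W_s|^{5/2}\ll1$. It follows that $\partial_p\Psi_s(p,x)$ is continuous
in $(s,p)$ near $(1,1)$, and by Taylor's formula it is uniformly
$O((1+x)^{-2})$. Writing $W=W_1$ and $\beta=1/\sqrt3$, we obtain
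\begin{equation}\label{eq:Pprime}
P'(1^-)=-\frac4{3\sqrt3}+\frac1{2\pi}\int_\R
\left(\frac{\E[(W-x)^2\log(W-x)^2]}{x^2+\beta^2}-\log(x^2+\beta^2)\right)dx.
\end{equation}

For fixed $W$, the even part in $x$ of the integrand has $L^1$ norm
$O((1+|W|)^{5/2})$. So we may integrate over $x$ first, symmetrically. Split
$(W-x)^2$ as $(x^2+\beta^2)+(W^2-\beta^2)-2Wx$. Including the factor $1/2\pi$
and the subtracted logarithm, the three parts give
\[
-\beta+\frac{W^2-\beta^2}{2\beta}\log(W^2+\beta^2)+2W\arctan\frac W\beta
=-\beta-\frac1\beta\Re\big[(\beta-iW)^2\log(\beta-iW)\big].
\]

It remains to find $H(z)=\E[(z-iW)^2\log(z-iW)]$ for $z>0$. By \eqref{eq:phi1},
\[
H'''(z)=2\int_0^\infty e^{-zt}\phi_{\infty,1}(t)\,dt=e^{2/(z+1)}-1.
\]
Taylor's formula gives $H(z)=(z^2-\frac13)\log z-\frac12+o(1)$ as $z\to\infty$.
These two facts determine $H$, and termwise differentiation shows that
\[
H(z)=\Big(z^2-\frac13\Big)\log(z+1)-z
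-\sum_{n=3}^\infty\frac{2^{n+1}(n-3)!}{n!\,(n+1)!}(z+1)^{2-n}.
\]
The logarithmic term vanishes at $z=\beta$. By \eqref{eq:Pprime} we have
$P'(1^-)=-\frac4{3\sqrt3}-\beta-H(\beta)/\beta$, which is the stated value.
\end{proof}

\end{document}
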